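# Dikin's affine scaling method is polynomial on random linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of iterations of Dikin's affine scaling method, introduced for linear programming in 1967. The method never recenters its iterates, so the standard complexity theory of interior point methods does not apply to it. We analyze the unmodified method in Todd's Gaussian model, with $n$ variables and $m\asymp n$ equations, from a starting point that need not be central. With overwhelming probability, reducing the optimality gap by a factor $n^{-\nu}$ takes $(\nu+o(1))\sqrt{n-m}\,\log n$ iterations. With high probability, an optimal basis is identified after $O(\sqrt n\log n)$ iterations. Steps that are $r\le n^{1/13}$ times as long remain feasible and divide the count by $r$. The proof combines entrywise bounds on the continuous trajectory with a deterministic inequality for the discretization error.

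## 1 Introduction

### 1.1 Background

The affine scaling method was proposed by Dikin [9] and rediscovered by Barnes [4] and by Vanderbei, Meketon and Freedman [22]. Each iteration minimizes the objective over an ellipsoid inscribed in the feasible region.

Its convergence has been studied extensively. Tseng and Luo [20] proved linear convergence of the objective values, at a rate depending on the instance. Tsuchiya and Muramatsu [21] proved global convergence for steps going up to two thirds of the way to the boundary. Its complexity is a long-standing problem. Megiddo and Shub [14] showed that the continuous trajectories can pass near every vertex of a Klee–Minty cube. The classical polynomial bounds concern modified methods, such as the primal–dual variant of Monteiro, Adler and Resende [16].

For the simplex method, Borgwardt [6] and Smale [17] addressed a similar difficulty by probabilistic analysis. Todd [18] introduced random models suited to interior point methods. Subsequent analyses include Ye [24], Anstreicher, Ji, Potra and Ye [2], and the smoothed analysis of Dunagan, Spielman and Teng [10]. These works start from an algorithm with a worst-case convergence rate and use randomness to bound a condition number. They therefore do not cover affine scaling.

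Two other lines of work concern the trajectory itself. Mizuno, Todd and Ye [15] estimate the progress of one step under a heuristic randomness assumption at the current iterate. Dedieu, Malajovich and Shub [8] bound the average curvature of the central path, which does not control a method without centering.

To our knowledge, no polynomial iteration bound for Dikin's original method was known in a standard random model. We prove one in Todd's model and determine its leading constant.

### 1.2 The affine scaling method

Let $A\in\mathbb R^{m\times n}$, $W=\ker A$ and $d=n-m$. Given positive vectors $x^0$ and $c$, consider

$$\min\{\langle c,x\rangle:\ Ax=Ax^0,\ x\ge 0\}. \tag{1}$$

Write $\operatorname{gap}(x)$ for $\langle c,x\rangle$ minus the optimal value. Products and quotients of vectors are coordinatewise. For $x>0$, let $P_x$ be the orthogonal projection onto $W/x$. Affine scaling with radius $r$ is the recursion

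$$q^i=P_{x^i}(x^ic),\qquad x^{i+1}=x^i\Big(1-r\frac{q^i}{\|q^i\|}\Big). \tag{2}$$

Dikin's method is the case $r=1$. For $r>1$, even positivity of the iterates requires proof.

### 1.3 Summary of our contributions

Suppose that $A$ is Gaussian and that the entries of $x^0$ and $c$ are of order one.

**(a)** For every $0<r\le n^{1/13}$, the recursion (2) stays positive until it has reduced the gap by the factor $n^{-\nu}$. This takes

$$(\nu+o(1))\,\frac{\sqrt{n-m}\,\log n}{r}$$

iterations (Theorem 3.6). For large $\nu$, the $m$ largest coordinates then form an optimal basis.

**(b)** Along the continuous trajectory, no coordinate grows by more than a polylogarithmic factor between any two times in the relevant range (Theorem 3.5). The corresponding deterministic factor for the central path is $n$ [23]. This improvement is what limits the amplification of earlier errors.

Several tools come from earlier work. The description of the trajectory in the coordinates $1/x$ is classical [1, 5]. We condition on a point of the trajectory through the Kac–Rice formula [3]. Deleting a column to obtain entrywise bounds is standard in random matrix theory, and it is used for the Lasso by Javanmard and Montanari [12] and Li [13].

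### 1.4 Notations

The Euclidean and operator norms are denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the pseudoinverse of $G$ by $G^+$. The restriction of a vector $v$ to a set $S$ is $v_S$, extended by zero when needed. For a subspace $W$, $P_W$ is the orthogonal projection onto $W$.

Positive constants $c_0,C$ may change from line to line. They depend only on the constant $\kappa$ of Section 3 and, in the two theorems, on $\nu$. We write $a\lesssim b$ for $a\le b(\log n)^C$. A quantity is *negligible* if it is $O(n^{-D})$ for every fixed $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Throughout, $n$ is large and $L=\log^2n$.

### 1.5 Organization of the rest of the paper

Section 2 introduces the trajectory with which the iterates are compared. Section 3 states the results, and Section 4 discusses their scope. The theorems and the deterministic lemma are proved in Section 5. The probabilistic lemmas are proved in the Appendix.

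## 2 The reference trajectory

### 2.1 Definition and basic identities

For a time $\ell\ge0$, put $\mu=e^{-\ell}$, $t=e^\ell-1$ and $c^\mu=(1-\mu)c+\mu/x^0$. Define

$$x(\ell)=\arg\min\Big\{\langle c^\mu,x\rangle-\mu\sum_j\log x_j:\ x\in x^0+W,\ x>0\Big\},\qquad s(\ell)=\mu/x(\ell).$$

Then $x(0)=x^0$. The point $x=x(\ell)$ is characterized by

$$\xi:=x-x^0\in W,\qquad \zeta:=s-c^\mu=\mu\,(1/x-1/x^0-tc)\in W^\perp. \tag{3}$$

Let $p=-\frac{d}{d\ell}\log x$. Differentiating (3) gives

$$xp\in W,\qquad sp-c\in W^\perp. \tag{4}$$

The orthogonal complement of $W/x$ is $W^\perp/s$. Hence

$$p=P_xw,\quad w:=1+x(c-1/x^0),\qquad \frac{dx}{d\ell}=-xp,\quad \frac{ds}{d\ell}=-s(1-p). \tag{5}$$

### 2.2 The discretization error

We attach times to the iterates by setting

$$t_0=0,\qquad t_{i+1}=t_i+r/\|q^i\|,\qquad \ell_i=\log(1+t_i).$$

Put $v^i=(1+t_i)q^i$ and $h_i=r/\|v^i\|$. Then $x^{i+1}=x^i(1-h_iv^i)$ and $\ell_{i+1}-\ell_i=\log(1+h_i)$. Moreover,

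$$\frac1{x^{i+1}}-\frac1{x^i}=\frac{h_iv^i}{x^i}+\frac{(h_iv^i)^2}{x^{i+1}}.$$

Since $q^i/x^i-c\in W^\perp$, summing and subtracting (3) yields

$$\frac1{x^i}-\frac1{x(\ell_i)}-E^i\in W^\perp,\qquad E^i:=\sum_{l<i}\frac{(h_lv^l)^2}{x^{l+1}}\ \ge0. \tag{6}$$

An error made when a coordinate is small is amplified if that coordinate later grows. We therefore need to bound both the speed $p$ and such growth.

## 3 Theoretical properties

Fix $\kappa\ge2$. We assume the following conditions, which describe a case of Model 1 of [18].

**Condition 3.1 (Gaussian constraints).** The entries of $A$ are independent standard normal variables, and $\min(m,d)\ge n/\kappa$.

**Condition 3.2 (Starting point and cost).** The vectors $x^0,c\in[1/\kappa,\kappa]^n$ are deterministic.

The products $x^0_jc_j$ need not be equal, and $x^0$ need not lie on the central path.

Expanding $\langle\xi,\zeta\rangle=0$ gives

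$$\langle x,c^\mu\rangle+\langle s,x^0\rangle=n\mu+\langle x^0,c^\mu\rangle,\qquad \langle\xi,c^\mu\rangle+\langle\zeta,x^0\rangle=-(1-\mu)\langle x^0,c\rangle.$$

Consequently,

$$\|x\|_1+\|s\|_1\le Cn,\qquad \|\xi\|+\|\zeta\|\ge c_0(1-\mu)\sqrt n. \tag{7}$$

### 3.1 Preliminary lemmas

Any $x>0$ with $\langle c,\xi\rangle\ne0$ determines a unique $t$ such that $\xi\perp 1/x-1/x^0-tc$. Call $x$ *admissible* if this $t$ corresponds to a time $\ell\ge n^{-10}$ and

$$\min\{\|\xi\|,\ \|\zeta\|,\ |\langle c,\xi\rangle|\}\ge n^{-12}.$$

For admissible $x$, the quantities $\ell,\mu,s,\xi,\zeta$ are functions of $x$ alone, and (7) holds. Define

$$\alpha=\frac{\|\xi\|}{\sqrt m},\qquad \beta=\frac{\|\zeta\|}{\sqrt d},\qquad \theta_j=\frac{s_j/\beta}{x_j/\alpha+s_j/\beta}.$$

Let $\Pi(x)$ be the probability that independent Bernoulli variables with means $\theta_j$ sum to $d$. Let $\mathbb Q_x$ be the uniform law on the $d$-dimensional subspaces that contain $\xi$ and are orthogonal to $\zeta$.

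**Lemma 3.1 (Conditioning on a point of the trajectory).** *There is an event $\Omega_0$ of probability at least $1-e^{-c_0n}$ on which $x(\ell)$ is admissible for all $\ell\ge n^{-10}$.*

*Let $I\subset[n^{-10},\infty)$ be an interval of length one. The admissible points with time in $I$ can be partitioned into at most $n^C$ cells. On each cell $\mathcal C$, the triple $(\alpha,\beta,\mu)$ equals a constant $(\alpha_0,\beta_0,\mu_0)$ up to relative error $2n^{-20}$. Let $f_{\mathcal C}$ be the density on $(0,\infty)^n$ under which the variables*

$$\gamma_j=\frac{x_j-x^0_j}{\alpha_0}-\frac{\mu_0/x_j-c_j^{\mu_0}}{\beta_0}$$

*are independent and standard normal. Then $\|\gamma-(\xi/\alpha-\zeta/\beta)\|\le n^{-5}$ on $\mathcal C$. For every measurable set $\mathcal B$ of pairs $(x,W)$,*

$$\int_I\mathbb P\big(\Omega_0,\ (x(\ell),W)\in\mathcal B\big)\,d\ell\le n^C\sum_{\mathcal C}\int_{\mathcal C}\mathbb Q_x\{W:(x,W)\in\mathcal B\}^{1/2}\,\Pi(x)f_{\mathcal C}(x)\,dx. \tag{8}$$

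Thus, at polynomial cost, we may treat the coordinates of $x$ as independent and $W$ as uniform subject to two constraints.

Next we separate the large coordinates from the undecided ones. Put

$$\tau=L(\sqrt\mu+1/n),\qquad k=n\tau.$$

If $\tau\le1/(2\kappa)$, define the disjoint sets $B=\{j:x_j>\tau\}$ and $N=\{j:s_j>\tau\}$. Otherwise put $B=N=\emptyset$. An admissible point is *regular* if the following hold with suitable constants.

- **(R1)** $\|x\|_\infty+\|s\|_\infty\lesssim1$ and $\|x\|\le C\sqrt n$.
- **(R2)** $\|\xi\|_\infty\lesssim\alpha\lesssim\|\xi_{B^c}\|/\sqrt n$ and $\|\zeta\|_\infty\lesssim\beta\lesssim\|\zeta_{N^c}\|/\sqrt n$.
- **(R3)** Both $m-|B|$ and $d-|N|$ are at least $c_0\min(k,n)$.
- **(R4)** $\#\{j:x_j+s_j\le a\}\le Cna$ for all $a\ge\tau/4$.

**Lemma 3.2 (Regularity).** *The integral of $\Pi f_{\mathcal C}$ over the irregular points of $\mathcal C$ is negligible, uniformly in the cell.*

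We record some consequences of regularity. Put $\sigma_j=\max(x_j+s_j,\tau)$. Summing (R4) over dyadic scales gives

$$\sum_j\sigma_j^{-1}\lesssim n,\qquad \sum_j\sigma_j^{-2}\le Cn/\tau. \tag{9}$$

Off $B$ we have $x_j\lesssim\tau^2/\sigma_j$. Therefore

$$\|x_{B^c}\|_\infty\lesssim\tau,\qquad \|x_{B^c}\|_1\lesssim k\tau,\qquad \|x_{B^c}\|^2\lesssim k\tau^2, \tag{10}$$

and the same bounds hold for $s_{N^c}$.

**Lemma 3.3 (Entrywise bounds for the projection).** *Fix a regular $x$ and a vector $w$ with $\|w\|_\infty\le1$. Under $\mathbb Q_x$, w.o.p.,*

$$\|P_xw\|_\infty\lesssim1,\qquad \|x\,P_xw\|_\infty+\|s\,(w-P_xw)\|_\infty\lesssim\tau.$$

*The probability bound is uniform in $x$ and $w$.*

The last lemma is deterministic.

**Lemma 3.4 (Tracking without centering).** *Let $\Lambda\ge1$ and $K\ge\Lambda+1$. Suppose that for $0\le\ell\le\ell'\le\Lambda+1$,*

$$\|p(\ell)\|_\infty\le K,\qquad \|p(\ell)\|\ge\sqrt n/K,\qquad x(\ell')\le Kx(\ell).$$

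*Put $M=40K^5\max(r,1)$ and assume $25M^6\le\sqrt n$. Then, up to and including the first $i$ with $\ell_i>\Lambda$, the iterates are well defined and positive. With $\rho^i=x^i/x(\ell_i)$, they satisfy*

$$\sum_j\frac{(\rho^i_j-1)^2}{\rho^i_j}\le M^2,\qquad \|v^i-p(\ell_i)\|\le2KM^2. \tag{11}$$

The bound $M$ is allowed to be large. This matters because our estimate of the accumulated error is not small for unit steps.

### 3.2 Main theorems

Fix $\nu>0$ and put $\Lambda=(\nu+1)\log n$.

**Theorem 3.5 (The continuous trajectory).** *Under Conditions 3.1 and 3.2, the following hold w.o.p., simultaneously for $0\le\ell\le\ell'\le\Lambda+2$.*

1. *$\|p(\ell)\|_\infty\lesssim1$ and $\sqrt n\lesssim\|p(\ell)\|\le C\sqrt n$. Moreover, $\|p(\ell)\|=(1+o(1))\sqrt d$ uniformly for $\ell\ge C\log\log n$.*
2. *$\|x(\ell')-x(\ell)\|_\infty+\|s(\ell')-s(\ell)\|_\infty\lesssim e^{-\ell/2}+1/n$.*
3. *$x(\ell')\lesssim x(\ell)$ coordinatewise.*

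**Theorem 3.6 (The number of iterations).** *Assume Conditions 3.1 and 3.2. Let $T$ be the first index with $\operatorname{gap}(x^T)\le n^{-\nu}\operatorname{gap}(x^0)$.*

1. *W.o.p., simultaneously for all $0<r\le n^{1/13}$, the iterates $x^0,\dots,x^T$ are feasible and positive, and*
$$T=(\nu+o(1))\frac{\sqrt{n-m}\,\log n}{r}.$$
2. *For every $D$ there is $\nu_0=\nu_0(\kappa,D)$ with the following property. If $\nu\ge\nu_0$, then with probability at least $1-n^{-D}$, the $m$ largest coordinates of $x^T$ form an optimal basis of (1), for all such $r$.*

In particular, $O(\sqrt n\log n)$ of Dikin's original steps, followed by one linear solve, give an exact solution with high probability.

## 4 Discussion

Theorem 3.6 settles the high-probability complexity of Dikin's method in this model, with matching upper and lower bounds. The model is preserved by exchanging $(x^0,W)$ with $(c,W^\perp)$. The result therefore also applies to dual affine scaling started at the slack vector $c$, with $m$ in place of $n-m$.

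We do not bound the expected iteration count, because we do not control the method on the exceptional event. We also do not treat steps that go a fixed fraction of the way to the boundary. The exponent $1/13$ comes from Lemma 3.4 and is unlikely to be sharp. By Theorem 3.5, a single step from the trajectory remains feasible for radii up to $\sqrt n/(\log n)^C$. Whether an entire run can use such radii is not decided here.

## 5 Proofs of main lemmas and theorems

### 5.1 Proof of Lemma 3.4

We first derive two inequalities at a positive iterate, omitting the index $i$. Write $\bar x=x(\ell_i)$, $\delta=(\rho-1)^2/\rho$ and $\Delta^2=\sum_j\delta_j$.

Pair (6) with $x^i-\bar x\in W$. This gives $\Delta^2=\langle\bar xE,1-\rho\rangle$. Since $E\ge0$ and $(1-\rho)_+\le\sqrt\delta$, the Cauchy–Schwarz inequality yields

$$\Delta\le\|\bar xE\|. \tag{12}$$

By (2) and (4), $x^iv-\bar xp\in W$ and $v/x^i-p/\bar x\in W^\perp$. Their orthogonality reads

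$$\|v-p\|^2=\sum_jv_jp_j\delta_j.$$

The right side is at most $K\Delta^2(K+\|v-p\|)$. Hence

$$\|v-p\|\le K(\Delta^2+\Delta). \tag{13}$$

We now use induction, starting from $\Delta_0=0$. Suppose that $\ell_i\le\Lambda$, and that $x^l>0$ and $\Delta_l\le M$ for all $l\le i$. By (13), for each such $l$,

$$\|v^l-p(\ell_l)\|\le2KM^2\le\frac{\sqrt n}{2K},\qquad \|v^l\|_\infty\le3KM^2,\qquad h_l\le\frac{2Kr}{\sqrt n}\le1.$$

In particular, $h_l\|v^l\|_\infty\le M^3/\sqrt n\le1/2$. Thus $x^{l+1}\ge x^l/2>0$, and $\ell_{i+1}\le\Lambda+1$.

Using $1/\rho\le2+\delta$, we obtain

$$\big\|(v^l)^2/\rho^l\big\|\le2\|(v^l)^2\|+\|v^l\|_\infty^2M^2\le4K^2\sqrt n+16K^2M^4+9K^2M^6\le5K^2\sqrt n.$$

Also $\sum_{l\le i}h_l\le2\ell_{i+1}\le2K$. Therefore (12) and the growth assumption give

$$\Delta_{i+1}\le2K\sum_{l\le i}h_l^2\big\|(v^l)^2/\rho^l\big\|\le2K\cdot\frac{2Kr}{\sqrt n}\cdot2K\cdot5K^2\sqrt n\le M.$$

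This closes the induction, and (13) gives the second part of (11). ∎

### 5.2 Proof of Theorem 3.5

**(i) Bounds at all times.** Call a time good if $x(\ell)$ is regular and

$$\|p\|_\infty\lesssim1,\qquad \|xp\|_\infty+\|s(1-p)\|_\infty\lesssim\tau. \tag{14}$$

The vector $w$ in (5) depends only on $x$. It satisfies $\|w\|_\infty\lesssim1$ at regular points, and $\|s(w-1)\|_\infty\le C\mu$. By Lemmas 3.1–3.3, the expected measure of the bad times in $[n^{-10},\Lambda+2]$ is negligible. So w.o.p. every time in $[0,\Lambda+2]$ is within $2n^{-10}$ of a good time.

By (5) and (7), $\|p\|\le Cn$ at all times. The derivative of $P_x$ along the trajectory is $(I-P_x)\operatorname{diag}(p)P_x$ plus its transpose. Hence $x$, $s$, $p$, $xp$ and $sp$ have derivatives of norm at most $Cn^3$. It follows that (R1), (R4) and (14) hold at all times, with larger constants. Integrating (14) proves part 2.

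**(ii) The norm of $p$.** By (5) and (R1), $\|p\|\le\|w\|\le C\sqrt n$. By (4), $P_Wc=P_W(sp)$. Hence $\|p\|\ge\|P_Wc\|/\|s\|_\infty\gtrsim\sqrt n$ w.o.p.

Consider a good time with $\tau\le1/(2\kappa)$. By (14), $|p_j-\mathbf 1_{\{j\in N\}}|\lesssim\tau/\sigma_j$, so (9) gives $\|p-\mathbf 1_N\|^2\lesssim k$. By (R3) and (R4), $|N|=d+O(k)$. If $\ell\ge C\log\log n$ with $C$ large, these bounds give $\|p\|=(1+o(1))\sqrt d$. The derivative bound extends this to the remaining times, proving part 1.

**(iii) Growth when $\mu\ge n^{-2}$.** Primes denote values at time $\ell'$. By part 2, each coordinate of $x$ and $s$ moves by at most some $\varepsilon\lesssim\sqrt\mu$.

If $s_j\ge2\varepsilon$, then $s_j'\ge s_j/2$, and so $x_j'\le2x_j$. Otherwise $x_j\ge\mu/(2\varepsilon)$, and

$$x'_j/x_j\le1+2\varepsilon^2/\mu\lesssim1.$$

**(iv) Growth when $\mu<n^{-2}$.** Define

$$b_j=(1-x'_j/x_j)(1-s_j'/s_j).$$

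By (3) and part 2,

$$\Big|\sum_jb_j\Big|=\mu^{-1}\big|\langle x'-x,\,c^{\mu'}-c^\mu\rangle\big|\le C\|x'-x\|_1\lesssim1.$$

The ratios $x'_j/x_j$ and $s'_j/s_j$ have product at most one. Thus $b_j>0$ only if both are below one. In that case part 2 gives

$$b_j\lesssim\min\Big\{1,\frac1{n(x_j+s_j)}\Big\}\lesssim\frac1{n\sigma_j}.$$

By (9), the positive terms have sum $\lesssim1$. Hence so do the absolute values of the negative terms. Finally, if $x_j'\ge2x_j$, then $-b_j\ge x_j'/(4x_j)$. This proves part 3. ∎

### 5.3 Proof of Theorem 3.6

**(i) The iteration count.** Theorem 3.5 gives the hypotheses of Lemma 3.4 with $K\lesssim1$. Then $M\lesssim n^{1/13}$, so $25M^6\le\sqrt n$ and (11) holds.

We next estimate the gap on the trajectory. By (4), the objective decreases at rate $\mu\|p\|^2$. Integrating over $[\ell,\ell+1]$ gives $\operatorname{gap}(x(\ell))\gtrsim n\mu$. For an optimal $x^*$ we have $\|x^*\|_1\le Cn$, and (3) gives

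$$(1-\mu)\operatorname{gap}(x(\ell))=\langle s-\mu/x^0,\ x-x^*\rangle\le n\mu+\mu\langle1/x^0,x^*\rangle\le Cn\mu.$$

The gap is always at most $Cn$, so $\operatorname{gap}(x(\ell))\le Cn\mu$ at all times.

By (4) and (11),

$$|\langle c,x^i-x(\ell_i)\rangle|=e^{-\ell_i}|\langle p(\ell_i),\rho^i-1\rangle|\le Ce^{-\ell_i}\sqrt n\,M^2.$$

This is of smaller order than $\operatorname{gap}(x(\ell_i))$. Therefore $\operatorname{gap}(x^i)/\operatorname{gap}(x^0)$ is within a polylogarithmic factor of $e^{-\ell_i}$.

Finally, (11) gives

$$\ell_{i+1}-\ell_i=(1+o(1))\,r/\|p(\ell_i)\|.$$

So the times eventually exceed $\Lambda$, and $\ell_T=\nu\log n+O(\log\log n)$. The interval $[0,C\log\log n]$ takes $O(\sqrt n\log\log n/r)$ steps. Each later step advances time by $(1+o(1))r/\sqrt d$. This proves part 1.

**(ii) The optimal basis.** Apply (8) to the event that $x_j/\sqrt\mu\in[1/(2n),2n]$ for some $j$. In a cell, this confines $\gamma_j$ to an interval of length at most $3n\sqrt{\mu_0}(1/\alpha_0+1/\beta_0)$, where $\alpha_0,\beta_0\ge n^{-13}$. On $\Omega_0$, the expected measure of such times in $[\ell_*,\infty)$ is therefore at most $n^Ce^{-\ell_*/2}$. Here $C$ depends only on $\kappa$.

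The derivative of $\log(x_j/\sqrt\mu)$ is at most $Cn$ in absolute value. A visit of $x_j/\sqrt\mu$ to $[1/n,n]$ thus contributes measure at least $1/(Cn)$. Choose $\ell_*=(\nu_0-1)\log n$ with $\nu_0$ large. With probability at least $1-n^{-D}/2$, no such visit occurs at any time $\ell\ge\ell_*$.

On this event, the set $B^*=\{j:x_j(\ell)>\sqrt\mu\}$ is constant for $\ell\ge\ell_*$. By (7), the pair $(x(\ell),s(\ell))$ has a limit point $(x^*,s^*)\ge0$ as $\ell\to\infty$. Here $x^*\in x^0+W$ is supported on $B^*$, and $s^*\in c+W^\perp$ vanishes on $B^*$. By complementary slackness, $x^*$ is optimal.

Almost surely, any $m$ columns of $A$ are independent, $Ax^0$ is not in the span of any $m-1$ columns, and no vector in $c+W^\perp$ has $m+1$ zeros. Thus $|B^*|=m$, and $B^*$ is an optimal basis.

Now $\ell_T\ge\ell_*$, and (11) gives $1/n<\rho^T_j<n$ for all $j$. Hence $B^*$ consists of the $m$ largest coordinates of $x^T$. ∎

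## Appendix A. Proofs of the probabilistic lemmas

### A.1 Proof of Lemma 3.1

**(i) Admissibility.** Let $u_\mu=x^0c/c^\mu$. Let $\Omega_0$ be the event that $\|P_Wc\|\ge c_0\sqrt n$ and $\|P_{W^\perp}u_\mu\|\ge c_0\sqrt n$ for all $\mu\in[0,1]$. The map $\mu\mapsto u_\mu$ is $C\sqrt n$-Lipschitz. Concentration of random projections over a net of constant size gives the stated probability.

Direct computation gives

$$(1-\mu)c=-\zeta-s\xi/x^0,\qquad (1-\mu)u_\mu=-\xi-x\zeta/c^\mu.$$

On $\Omega_0$, both $\|s\xi\|$ and $\|x\zeta\|$ are therefore at least $c_0(1-\mu)\sqrt n$. Also $(1-\mu)|\langle c,\xi\rangle|=\sum_js_j\xi_j^2/x^0_j$. Together with (7), this proves admissibility.

**(ii) The Kac–Rice identity.** For $x>0$ and $y\in\mathbb R^m$, define

$$F=\big(A\xi,\ \ A^\top y+tc+1/x^0-1/x\big).$$

For $t>0$ and $A$ of full rank, $F$ has exactly one zero, and its $x$-component is the point of the trajectory. With $X=\operatorname{diag}(x)$, the absolute Jacobian of $F$ in $(x,y)$ is

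$$\mathcal J=\det(X^{-2})\det(AX^2A^\top).$$

For fixed admissible $x$ and $y\ne0$, the map $(A,t)\mapsto F$ is affine and onto. Let $\varphi_{x,y}$ be the density at zero of the image of $\mathbb P\otimes dt$. For $\phi\ge0$ supported on admissible points, the coarea formula gives

$$\int\mathbb E\,\phi(x(\ell),W)\,dt=\iint\varphi_{x,y}\,\mathbb E\big[\phi(x,\ker A)\,\mathcal J\mid F=0\big]\,dy\,dx. \tag{15}$$

Put $\zeta'=\zeta/\mu$. Given $A\xi=0$, the vector $A^\top y$ is isotropic Gaussian in $\xi^\perp$. Hence

$$\varphi_{x,y}=(2\pi\|\xi\|^2)^{-m/2}\,\frac{\|\xi\|}{|\langle c,\xi\rangle|}\,(2\pi\|y\|^2)^{-(n-1)/2}\,e^{-\|\zeta'\|^2/(2\|y\|^2)}.$$

Condition on $F=0$. After a rotation of $\mathbb R^m$, the first row of $A$ is $\zeta'/\|y\|$, and the other rows are independent standard Gaussian vectors in $\xi^\perp$. In particular, $\ker A$ has law $\mathbb Q_x$.

**(iii) The determinant.** Under this conditioning, each maximal minor of $A$ is distributed as a deterministic multiple of the determinant of a standard Gaussian matrix of order $m-1$. The multiple is at most $\|\zeta'\|/\|y\|$. The fourth moment of that determinant is $(m-1)!\,(m+1)!/2\le(m!)^2$. The Cauchy–Binet formula and Minkowski's inequality give

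$$\big(\mathbb E[\mathcal J^2\mid F=0]\big)^{1/2}\le m!\,\frac{\|\zeta'\|^2}{\|y\|^2}\sum_{|S|=d}\ \prod_{j\in S}x_j^{-2}.$$

Apply Cauchy–Schwarz in (15), and use $d\ell=\mu\,dt$ together with

$$\int_{\mathbb R^m}\|y\|^{-n-1}e^{-z^2/(2\|y\|^2)}dy=\frac{2\pi^{m/2}}{\Gamma(m/2)}\,2^{(d-1)/2}\,\Gamma\Big(\frac{d+1}2\Big)z^{-d-1}.$$

By the duplication formula for $\Gamma$, the left side of (8) is at most the integral in $x$ of $\mathbb Q_x\{\cdot\}^{1/2}$ times

$$m\,\pi^{-n/2}\,\Gamma\Big(\frac{m+1}2\Big)\Gamma\Big(\frac{d+1}2\Big)\frac{\|\xi\|^{1-m}\|\zeta\|^{1-d}}{|\langle c,\xi\rangle|}\sum_{|S|=d}\ \prod_{j\in S}\frac{s_j}{x_j}.$$

Stirling's formula gives $\Gamma(\frac{m+1}{2})\le C(m/2e)^{m/2}$. By admissibility and (7), the last display is at most

$$n^C(2\pi e)^{-n/2}\,\Pi(x)\prod_j\Big(\frac1\alpha+\frac{\mu}{\beta x_j^2}\Big). \tag{16}$$

**(iv) The cells.** We have $\alpha,\beta\in[n^{-13},n]$. Partition $(\log\alpha,\log\beta,\ell)$ with mesh $n^{-20}$. By (7), $\|\gamma-(\xi/\alpha-\zeta/\beta)\|\le n^{-5}$ on each cell.

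Since $\xi\perp\zeta$, we have $\|\xi/\alpha-\zeta/\beta\|^2=m+d=n$. Thus $\|\gamma\|^2\le n+1$ on the cell. Finally,

$$f_{\mathcal C}(x)=(2\pi)^{-n/2}e^{-\|\gamma\|^2/2}\prod_j\Big(\frac1{\alpha_0}+\frac{\mu_0}{\beta_0x_j^2}\Big).$$

So (16) is at most $n^C\Pi f_{\mathcal C}$ on $\mathcal C$, which proves (8). ∎

### A.2 Proof of Lemma 3.2

We repeatedly discard sets of negligible $\Pi f_{\mathcal C}$-integral. By Gaussian moment bounds, and by Hoeffding's inequality applied to $\Pi$, we may assume

$$\|\gamma\|_\infty\le L,\qquad \|\gamma\|_4^4\le4n,\qquad \Big|\sum_j\theta_j-d\Big|\le\frac n{2\kappa}. \tag{17}$$

**(i) The scales $\alpha$ and $\beta$.** If $\xi_j\zeta_j\le0$, then $|\xi_j|/\alpha+|\zeta_j|/\beta\le|\gamma_j|+1$. Otherwise, the identity

$$x^0_jc^\mu_j-x_js_j=(1-\mu)x^0_jc_j$$

shows that $\xi_j$ and $\zeta_j$ are both negative and of size at most $C(1-\mu)$. In all cases,

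$$|\xi_j|\le\alpha(|\gamma_j|+1)+C(1-\mu),\qquad |\zeta_j|\le\beta(|\gamma_j|+1)+C(1-\mu). \tag{18}$$

Combine $\|\xi\|^2\le\|\xi\|_1^{2/3}\|\xi\|_4^{4/3}$ with (7), (17) and (18). This gives $\alpha^2\le C(1+\alpha)^{4/3}$, so $\alpha\le C$. Likewise $\beta\le C$.

Suppose $\alpha\le\varepsilon\beta$. Then all but $C\varepsilon^2n$ indices have $x_j\ge1/(2\kappa)$, and hence $\theta_j\le4\kappa^2\varepsilon$. For a small constant $\varepsilon$, this contradicts (17). The symmetric argument excludes $\beta\le\varepsilon\alpha$. With (7), we conclude that

$$c_0\le\alpha/\beta\le C,\qquad c_0(1-\mu)\le\alpha,\beta\le C.$$

Now (18) gives (R1), $\|\xi\|_\infty\lesssim\alpha$ and $\|\zeta\|_\infty\lesssim\beta$. If $\tau>1/(2\kappa)$, the remaining conditions are immediate.

**(ii) Counting the undecided coordinates.** Suppose $\tau\le1/(2\kappa)$. Then $\mu\le L^{-2}$, so we need only consider cells with $\alpha_0,\beta_0\in[c_0,C]$. Let $\tau_0$ be the value of $\tau$ at $\mu_0$.

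Under $f_{\mathcal C}$ the coordinates are independent. The formula for $\gamma_j$ gives

$$\mathbb P(\mu_0/a\le x_j\le a)\le Ca,\qquad \mathbb P(\tau_0/3\le x_j\le\tau_0/2)\ge c_0\tau_0.$$

The second bound also holds with $\mu_0/x_j$ in place of $x_j$. Since $k\ge L$, Chernoff bounds at dyadic values of $a$ let us assume (R4). They also give a constant $c_1>0$ such that at least $c_1k$ of the $x_j$, and at least $c_1k$ of the $s_j$, lie in $[\tau/4,\tau]$.

By (R4),

$$\sum_j\theta_j(1-\theta_j)\le Ck,\qquad \sum_{j:\,x_j\ge\tau/4}\theta_j\le C\mu n/\tau\le Ck/L^2.$$

Bernstein's inequality shows that $\Pi(x)$ is negligible unless $|\sum_j\theta_j-d|\le c_1k/4$. Under this condition,

$$m+c_1k/4\ \ge\ \sum_j(1-\theta_j)\ \ge\ |B|+c_1k-Ck/L^2.$$

So $m-|B|\ge c_1k/2$, and symmetrically $d-|N|\ge c_1k/2$. This is (R3).

Finally, $B^c$ has at least $d$ elements, and $|\xi_j|\ge1/(2\kappa)$ on it. The symmetric statement holds for $N^c$ and $\zeta$. This completes (R2). ∎

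### A.3 Proof of Lemma 3.3

Let $G$ be an $m\times n$ standard Gaussian matrix with columns $g_j$, and let $W_1=\ker G$. By invariance under the rotations fixing $\xi$ and $\zeta$, the law $\mathbb Q_x$ is realized by

$$W=(W_1+\mathbb R\xi)\cap\zeta^\perp,\qquad W^\perp=(W_1^\perp+\mathbb R\zeta)\cap\xi^\perp. \tag{19}$$

Each estimate below has a dual version, obtained by exchanging $(x,\xi,B,m,W_1)$ with $(s,\zeta,N,d,W_1^\perp)$. All random estimates hold w.o.p., and we use polynomially many of them.

Write $p=P_xw$, $z=xp\in W$ and $y=s(w-p)\in W^\perp$. Put $e=\xi_{B^c}/\|\xi_{B^c}\|$ and $g_0=Ge$. For $l\notin B$, decompose

$$g_l=e_lg_0+\tilde g_l.$$

The $\tilde g_l$ are centered Gaussian vectors with covariance at most $I$, and they are independent of $(G_B,g_0)$.

#### Case 1: $\mu<n^{-2}$

Here $k\lesssim1$. Let $z'$ be any vector of $W$. By (19), $G(z'-a\xi)=0$ for some scalar $a$. With $\bar G=[G_B,g_0]$, this reads

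$$\bar G\begin{pmatrix}(z'-a\xi)_B\\ \langle e,z'\rangle-a\|\xi_{B^c}\|\end{pmatrix}=-\sum_{l\notin B}\tilde g_lz'_l.$$

The squared norm of each row of $\bar G^+$ has the law of $1/\chi^2_{m-|B|}$. By (R3), it is at most one. Independence then gives $\|\bar G^+\tilde g_l\|_\infty\lesssim1$ for all $l\notin B$. Using (R2), we obtain

$$\|z'\|_\infty\lesssim\|z'_{B^c}\|_1\qquad\text{for all }z'\in W.$$

By (10), every $u\in W/x$ therefore satisfies

$$\|xu\|_\infty\lesssim\tau\|u\|_\infty. \tag{20}$$

Applying (20) to the normalized $j$-th column of $P_x$ shows that this column has norm $\lesssim\min(1,\tau/x_j)$. Dually, the $j$-th column of $I-P_x$ has norm $\lesssim\min(1,\tau/s_j)$. Since

$$p=w_N-(I-P_x)w_N+P_xw_{N^c},$$

we get $\|p\|_\infty\lesssim1+\sum_j\tau/\sigma_j\lesssim1$ from (9). Now (20) and its dual give $\|z\|_\infty+\|y\|_\infty\lesssim\tau$.

#### Case 2: $\mu\ge n^{-2}$

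Here $\sqrt\mu\le\tau\lesssim\sqrt\mu$, and so $\sigma_j\lesssim x_j+s_j$. Put $\omega=x/s=x^2/\mu$. For an index set $J$ with $|J|\le2$, define

$$H_J=\sum_{l\notin J}\omega_lg_lg_l^\top,\qquad H=H_\emptyset.$$

**Step 1: upper bounds on $H_J^{-1}$.** We claim that

$$\|H_J^{-1}\|\lesssim1/k,\qquad \operatorname{tr}H_J^{-1}\lesssim1. \tag{21}$$

Let $S=N^c\setminus J$ and $R=\operatorname{diag}(\omega_S^{-1/2})$. By (10), $\|R\|\lesssim1$ and $\|R\|_F\lesssim\sqrt k$. For any vector $g$,

$$g^\top H_J^{-1}g=\min\Big\{\sum_{l\notin J}a_l^2/\omega_l:\ \sum_{l\notin J}a_lg_l=g\Big\}\le\|RG_S^+g\|^2.$$

It therefore suffices to bound $RG_S^+$.

We use the following fact from [11, Proposition 10.4]. If $G'$ is an $m\times(m+b)$ standard Gaussian matrix with $b\ge4$, then with probability at least $1-5e^{-b}$,

$$\|G'^+\|_F\le C\sqrt{m/b},\qquad \|G'^+\|\le C\sqrt{m+b}/b.$$

Write $G_S^+=O\Sigma$, where $O$ is a uniform orthonormal frame independent of $\Sigma=(G_SG_S^\top)^{-1/2}$. By (R3), $\|\Sigma\|_F\lesssim\sqrt{n/k}$ and $\|\Sigma\|\lesssim\sqrt n/k$.

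Next we compare $O$ with a Gaussian matrix, as in [19]. A standard Gaussian matrix $\Xi$ of the same shape factors as $O(\Xi^\top\Xi)^{1/2}$, with independent factors. Moreover, $\mathbb E(\Xi^\top\Xi)^{1/2}=\lambda I$ with $\lambda\ge c_0\sqrt n$. By Jensen's inequality, the moments of any norm of $RO\Sigma$ are at most those of $R\Xi\Sigma/\lambda$.

For fixed $\Sigma$, Chevet's inequality ([7]; see [11, Proposition 10.1]) and a direct computation give

$$\mathbb E\|R\Xi\Sigma\|\le\|R\|\|\Sigma\|_F+\|R\|_F\|\Sigma\|,\qquad \mathbb E\|R\Xi\Sigma\|_F^2=\|R\|_F^2\|\Sigma\|_F^2.$$

Gaussian concentration and Markov's inequality with moments of order $L$ now give $\|RG_S^+\|\lesssim k^{-1/2}$ and $\|RG_S^+\|_F\lesssim1$. This proves (21).

**Step 2: quadratic forms.** For $l\in J$, put $\psi_{l,J}=g_l^\top H_J^{-1}g_l$. We claim that

$$1\lesssim\psi_{l,J}\lesssim1,\qquad (G\xi)^\top H^{-1}G\xi\gtrsim n\alpha^2. \tag{22}$$

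The upper bound follows from (21) and independence. For the lower bounds we use the inequality $g^\top H_J^{-1}g\ge\langle g,\eta\rangle^2/\eta^\top H_J\eta$.

For $\psi_{l,J}$, let $\eta$ be the component of $g_l$ orthogonal to the columns indexed by $B\setminus J$. By (R3), $\|\eta\|^2\gtrsim k$. By independence and (10),

$$\eta^\top H_J\eta\lesssim\|\eta\|^2\sum_{j\notin B}\omega_j\lesssim k\|\eta\|^2.$$

Thus $\psi_{l,J}\gtrsim1$.

For the last bound in (22), let $\eta$ be the component of $g_0$ orthogonal to the columns indexed by $B$. Then $k\lesssim\|\eta\|^2\lesssim n$ and $\langle G\xi,\eta\rangle=\|\xi_{B^c}\|\,\|\eta\|^2$. By (R2), $|e_j|\lesssim n^{-1/2}$. So for $j\notin B$,

$$|\langle g_j,\eta\rangle|\le|e_j|\,\|\eta\|^2+|\langle\tilde g_j,\eta\rangle|\lesssim\|\eta\|.$$

Again $\eta^\top H\eta\lesssim k\|\eta\|^2$, and (R2) gives the claim.

**Step 3: deleting columns.** For $f\in\mathbb R^n$, define $Zf\in W_1$ and $Yf\in W_1^\perp$ by

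$$s\,Zf+x\,Yf=(x+s)f.$$

Solving this system gives $Y_{jl}=(1+\omega_l)\,g_j^\top H^{-1}g_l$.

By the Sherman–Morrison formula, $|Y_{jj}|\le\max(1,\psi_{j,\{j\}})\lesssim1$. For $j\ne l$, we apply the formula twice and use the independence of $g_j$ from $H_{\{j\}}^{-1}g_l$:

$$|Y_{jl}|\le(1+\omega_l)\big|g_j^\top H_{\{j\}}^{-1}g_l\big|\lesssim(1+\omega_l)\big\|H_{\{j\}}^{-1}g_l\big\|=\frac{(1+\omega_l)\,\|H_{\{j,l\}}^{-1}g_l\|}{1+\omega_l\psi_{l,\{j,l\}}}\lesssim k^{-1/2}.$$

The last step uses (21), (22) and $\|H_J^{-1}g_l\|^2\le\psi_{l,J}\|H_J^{-1}\|$.

Multiplying the columns of $G$ by independent signs $\varepsilon_j$ preserves its law and replaces $Y_{jl}$ by $\varepsilon_j\varepsilon_lY_{jl}$. Hoeffding's inequality, together with the dual argument for $Z$, gives for each fixed $f$

$$\|Yf\|_\infty+\|Zf\|_\infty\lesssim\|f\|_\infty+\|f\|/\sqrt k. \tag{23}$$

**Step 4: the two constraints.** By (19), we can write

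$$z=z_1+a_1\xi/\alpha,\qquad y=y_1+a_2\zeta/\beta,$$

with $z_1\in W_1\cap\zeta^\perp$ and $y_1\in W_1^\perp\cap\xi^\perp$. Since $sz+xy=\mu w$, we have $z_1=Zf$ and $y_1=Yf$ for $f=f_0-a_1f_1-a_2f_2$, where

$$f_0=\frac{\mu w}{x+s},\qquad f_1=\frac{s\xi}{\alpha(x+s)},\qquad f_2=\frac{x\zeta}{\beta(x+s)}.$$

These three vectors are deterministic. By (9) and (R2), the right side of (23) is $\lesssim\tau$ for $f_0$, and $\lesssim\tau^{-1/2}$ for $f_1$ and $f_2$. Hence

$$\|z\|_\infty+\|y\|_\infty\lesssim\tau+(|a_1|+|a_2|)\,\tau^{-1/2}. \tag{24}$$

It remains to bound $a_1$ and $a_2$. Let $P_1$ be the orthogonal projection onto $W_1/x$, and let $Q_1=I-P_1$. Put $u_1=\xi/(\alpha x)$ and $u_2=\zeta/(\beta s)$, which are orthogonal. The conditions $y_1\perp\xi$ and $z_1\perp\zeta$ say that $w-a_1u_1-a_2u_2$ is orthogonal to both $Q_1u_1$ and $P_1u_2$.

Multiply these two equations by $a_1$ and $a_2$ respectively, and add them. The cross terms sum to $a_1a_2\langle u_1,u_2\rangle=0$. Therefore

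$$a_1^2\|Q_1u_1\|^2+a_2^2\|P_1u_2\|^2\le|a_1|\,\|Q_1u_1\|_1+|a_2|\,\|P_1u_2\|_1. \tag{25}$$

Now $Q_1u_1=(Yf_1)/s=(\xi/\alpha-Zf_1)/x$. So $|(Q_1u_1)_j|\lesssim\tau^{-1/2}/\sigma_j$, and (9) gives $\|Q_1u_1\|_1\lesssim n\tau^{-1/2}$. On the other hand, (22) gives

$$\|Q_1u_1\|^2=\frac{(G\xi)^\top H^{-1}G\xi}{\mu\alpha^2}\gtrsim\frac n{\tau^2}.$$

The dual bounds hold for $P_1u_2$. Thus (25) yields $|a_1|+|a_2|\lesssim\tau^{3/2}$, and (24) gives $\|z\|_\infty+\|y\|_\infty\lesssim\tau$.

Finally, $p=z/x=w-y/s$, and $\max(x_j,s_j)\ge\sqrt\mu\gtrsim\tau$ for every $j$. Hence $\|p\|_\infty\lesssim1$. ∎
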